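\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Quantum key distribution without monitoring signal disturbance and without packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf
The round-robin differential phase shift (RRDPS) protocol \cite{rrdps} of quantum key distribution (QKD) fixes the amount of privacy amplification without reference to the error rate, but it needs a receiver with many delays. The demonstration by Takesue {\it et al.} \cite{takesue} used four interferometers on five-pulse packets and gave a finite-length key up to 4.7 dB of channel loss. Later proofs \cite{yin,matsuura,liu} lowered the estimate of the leaked information, but they still divide the pulses into packets and discard the interference between packets. Here we prove that packets are unnecessary. With $D$ fixed interferometers and threshold detectors, every detection in a continuous pulse train can be kept, and a finite key secure against general attacks is obtained without monitoring errors or double clicks. The amount of privacy amplification is optimal in the limit of weak pulses. For four interferometers, the key rate at 1.5\% error scales with the transmittance $\eta$ as $\eta^{5/4}$, whereas no monitoring-free analysis of the five-pulse protocol can exceed order $\eta^{3/2}$. The tolerable error rate rises from below 10.6\% to 16.0\%. With the device parameters of Ref.~\cite{takesue}, the formula gives a key at 30 dB of channel loss.
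}

The origin of the improvement is simple. The RRDPS protocol is secure because the eavesdropper (Eve), who may choose the pulse in which a photon reaches the receiver (Bob), cannot choose the pulse with which it is paired. In a packet of $D+1$ pulses there are $D$ possible partners. An interferometer, however, has a long arm and a short arm, and so it pairs each pulse with both an earlier and a later one. A receiver with $D$ delays therefore offers $2D$ partners. The packet boundaries remove half of them, together with half of the detections.

The boundaries are there because they give the proofs separate rounds to work with. Honjo and Inoue \cite{honjo} suggested several delays for the differential phase shift (DPS) protocol \cite{dps} as a defense against intercept-and-resend attacks. Hatakeyama {\it et al.} \cite{hatakeyama} proved security with few delays, using blocks and the observed error rate. Recent treatments of interferometric receivers also discard the events between rounds \cite{nahar,mizutani26}, or restrict the timing of Eve's attack and monitor the errors \cite{sandfuchs}. Threshold detectors are a second obstacle. Ref.~\cite{takesue} handles them by counting double clicks, and Ref.~\cite{jiang} by bringing the error rate back into the privacy amplification. We remove both obstacles with one argument.

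The protocol is as follows. The sender (Alice) draws random bits $s_1,\dots,s_N$ and emits the pulse train
\begin{equation}
\bigotimes_{t=1}^N |(-1)^{s_t}\alpha\rangle_t,\qquad |\alpha|^2=\mu .
\end{equation}
Bob splits the light equally among interferometers with delays of $1,\dots,D$ pulse intervals. At time $t$, the interferometer with delay $r$ combines pulses $t-r$ and $t$, and we call this pair a slot. Bob announces the set $C$ of all slots within $\{1,\dots,N\}$ in which a detector clicked. For each of them his bit is the output port, chosen at random if both ports clicked, and Alice's bit is $s_{t-r}\oplus s_t$. We write $Z$ for Alice's string.

The only statistic used is a count of detections. Let $K$ be the largest number of slots in $C$ that lie within $\{D+1,\dots,N-D\}$ and whose times differ pairwise by more than $3D$. The run is aborted if $K$ is below a preset integer $K_0$. Otherwise Alice and Bob correct Bob's string and compare a universal$_2$ hash of $s_{\rm z}$ bits. They disclose at most $b$ bits in doing so, including the hash and the decision to accept. Finally they compress the string to $G$ bits by universal$_2$ hashing.

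Clicks that are close together are counted once in $K$, but all of them stay in the string. This is what makes the double-click count unnecessary. If such clicks were discarded, Eve could send one photon in each of two pulses whose phase difference she knows. The event would survive only when both photons entered the common slot, so she would control the pair. When everything is kept, the slot taken by any photon that we single out in advance belongs to $C$, and its partner is uniformly random, whatever the other photons do.

To state the key length, we describe each pulse by a virtual bit $x_t$, the parity of its photon number, which equals 1 with probability $p=(1-e^{-2\mu})/2\le\mu$. Around a given pulse, the positions with $x_t=1$ form a pattern $S\subseteq B:=\{-D,\dots,D\}$. For a partner $j\in B\setminus\{0\}$, let $S^j$ be the pattern with positions $0$ and $j$ both flipped. The key bit is complementary to the choice between $S$ and $S^j$. We fix a table of guesses for this choice, that is, positive numbers with
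\begin{equation}
g(S,j)+g(S^j,j)=1. \label{table}
\end{equation}
Using the surrounding parities as side information is the idea of Matsuura {\it et al.} \cite{matsuura}. Nonempty patterns that differ by a translation are said to have the same shape $\sigma$, and there are $\binom{2D}{w-1}$ shapes of size $|\sigma|=w$. For constants $\theta>0$ and $I$, define
\begin{align}
M(S)&=\frac{1}{2D}\sum_{j\ne0} g(S,j)^{-\theta},\\
y_\sigma&=\max\Big\{0,\ \max_{S\in\sigma}2^{-\theta I}M(S)-1\Big\},\\
Y&=\sum_\sigma y_\sigma\, p^{|\sigma|}.
\end{align}
Our main result is the following (see Methods for the device model and the proof). {\it For any choice with $M(\emptyset)\le2^{\theta I}$ and any $s_{\rm x},s_{\rm h}>0$, a key of length
\begin{equation}
G\le(1-I)K_0-\frac{NY/\ln2+s_{\rm x}}{\theta}-s_{\rm h}-b \label{key}
\end{equation}
is composably secure against general attacks, with security parameter}
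\begin{equation}
\epsilon=2^{-s_{\rm z}}+2^{(3-s_{\rm x})/2}+2^{-1-s_{\rm h}/2}. \label{eps}
\end{equation}
Here $I$ is the cost per detection, and $Y$ accounts for the rare patterns that cost more. The error rate enters only through the size $b$ of the error-correcting message.

The amount of privacy amplification in Eq.~(\ref{key}) cannot be improved for weak pulses. Let $h$ be the binary entropy and $\varphi(u,v):=(u+v)h\big(u/(u+v)\big)$, with $\varphi(0,0)=0$. For a probability distribution $P$ over patterns, put
\begin{equation}
\mathcal L(P)=\frac{1}{2D}\sum_{j\neq0}\ \sum_{\{S,S^j\}}\varphi\big(P(S),P(S^j)\big), \label{leak}
\end{equation}
where the inner sum is over unordered pairs. For an integer $2\le m\le2D$ and $\gamma>0$, let $J_m(\gamma)$ be the maximum of $\mathcal L(P)$ subject to
\begin{equation}
P(S)=0\ \ (|S|>m),\qquad \sum_{S\in\sigma}P(S)\le\frac1\gamma\ \ (|\sigma|=m). \label{constraints}
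\end{equation}
{\it Suppose that $K_0/N\to\gamma\mu^m$ as $N\to\infty$, and then let $\mu\to0$. Equation (\ref{key}) attains $(G+b)/K_0\to1-J_m(\gamma)$. Conversely, there are attacks that give $K\ge K_0$ with probability tending to one and leave Eve with a conditional entropy $H(Z|E,C)\le[1-J_m(\gamma)+o(1)]K_0$.}

As $\gamma$ grows, $J_m(\gamma)$ falls from $I_m(2D)$ to $I_{m-1}(2D)$, where
\begin{equation}
I_n(d)=\max_{P_0,\dots,P_n}\ \frac1d\sum_{u=0}^{n-1}\varphi\big((d-u)P_u,(u+1)P_{u+1}\big) \label{yin}
\end{equation}
and the maximum is over probability vectors. Equation (\ref{yin}) is the bound that Yin {\it et al.} \cite{yin} derived for $n$ photons in a packet of $d+1$ pulses. Thus $D$ interferometers without packets reach the leakage values that required $2D$ interferometers with packets, and they lose no detections in sifting.

This determines the dependence on loss. Take a channel of overall transmittance $\eta$ and bit error rate $e_{\rm bit}$, without dark counts, and let error correction cost $fh(e_{\rm bit})$ per bit. By a monitoring-free analysis we mean one that bounds the secrecy of Alice's string from the source parameters and the detection count alone, and then subtracts this cost. {\it If
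\begin{equation}
I_{m-1}(2D)<1-fh(e_{\rm bit})\le I_m(2D) \label{window}
\end{equation}
with $m\ge2$, the best asymptotic key rate per pulse over all such analyses and all $\mu\le1$ is $\Theta(\eta^{m/(m-1)})$, and Eq.~(\ref{key}) achieves this order.} Exponents of this form were found for block-based DPS in Ref.~\cite{tsurumaru}.

For $D=4$, $f=1.1$ and $e_{\rm bit}=1.5\%$, Eq.~(\ref{window}) gives $m=5$ and a rate of order $\eta^{5/4}$. For the five-pulse protocol on the same receiver, an explicit attack limits every monitoring-free analysis to $0.009\,\eta^{3/2}$ when $\eta\le10^{-3}$ (Supplementary Information). At high loss, a key survives up to $e_{\rm bit}=16.0\%$, while the five-pulse protocol gives none at 10.6\%. Even $D=1$ works. An ordinary DPS receiver, with one fixed interferometer, gives a key of order $\eta^2$ without monitoring up to $e_{\rm bit}=4.8\%$.

\begin{table}[t]
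\caption{Key length $G$ from Eq.~(\ref{explicit}) with the device parameters of Ref.~\cite{takesue}, for 260 s of operation and $\epsilon=2^{-50}$. The last column is the upper bound $0.009\,\eta^{3/2}N$ for the five-pulse protocol, which ignores dark counts and finite-size effects and is derived only for $\eta\le10^{-3}$.}
\label{results}
\begin{tabular}{c|c|c|c|c}
\hline
Channel loss & $\mu$ & $e_{\rm bit}$ & $G$ & Five-pulse bound\\
\hline
4.7 dB & 0.03 & 1.50\% & $2.7\times10^7$ & --\\
10 dB & 0.02 & 1.50\% & $5.4\times10^6$ & --\\
20 dB & 0.01 & 1.53\% & $2.5\times10^5$ & $5.9\times10^4$\\
30 dB & 0.005 & 2.07\% & $5.5\times10^3$ & $1.9\times10^3$\\
\hline
\end{tabular}
\end{table}

The gain remains at practical key sizes. For $D=4$, $\mu\le0.04$ and $\epsilon=2^{-50}$, one explicit table $g$ turns Eq.~(\ref{key}) into
\begin{equation}
G=\big\lfloor K_0/4-N(13.5\mu^4+140\mu^5)-1814-b\big\rfloor. \label{explicit}
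\end{equation}
Table \ref{results} evaluates this formula. At 4.7 dB (20 km), the secret key is about fifty times longer than the sifted key that Ref.~\cite{takesue} collected in the same time. At 20 and 30 dB, the finite key exceeds the asymptotic upper bound for the five-pulse protocol. The optics are unchanged, and only the attenuator setting and the data processing differ.

These figures are predictions from a channel model, and no experiment is reported here. As in Ref.~\cite{takesue}, we assume balanced splitters, equal detection efficiencies and no side channels. We also assume detectors without dead time, since the proof needs every detected photon to be recorded. The comparison does not extend to decoy-state versions of RRDPS \cite{yin}, which reach a rate linear in $\eta$ by monitoring the yields at several intensities, or to receivers with many more delays \cite{wang,li}. Within these limits, the result shows that the detections discarded between packets improve the rate, the range and the error tolerance of QKD without monitoring.

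\section*{Methods}

\noindent
{\bf Device model.}
We assume that Alice's pulses are independent, and that the states for $s_t=0,1$ have purifications with ${\rm Re}\langle\psi_0|\psi_1\rangle\ge1-2p$. Coherent pulses are a special case. The preparation is equivalent to creating
\begin{equation}
|\Psi\rangle=\bigotimes_{t=1}^N\frac{|0\rangle|\psi_0\rangle+|1\rangle|\psi_1\rangle}{\sqrt2}
\end{equation}
and measuring the $N$ qubits in the standard basis. Let $x_t=0,1$ label the states $(|0\rangle\pm|1\rangle)/\sqrt2$ of qubit $t$. The $x_t$ are independent, and $\Pr(x_t=1)=\|\psi_0-\psi_1\|^2/4\le p$. No attack changes this distribution, because Eve does not act on the qubits.

Bob's detectors have equal efficiency and no memory, so their loss can be moved in front of the receiver. Each pulse $t$ is divided equally among $2D$ arms, one for each slot $\{t,t+j\}$ with $j\in B\setminus\{0\}$. The last coupler of an interferometer conserves the photon number of a slot. Hence $C$, which does not specify the ports, is determined by the photon numbers in the arms. The other splitter inputs are in vacuum. Counting photons in the arms is therefore the same measurement as counting the photons $n_t$ in each pulse and routing each of them classically, uniformly and independently, to one of its $2D$ slots.

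Dark counts occur independently, with the same probability in every slot. They are reproduced by adding an independent Poisson number to each $n_t$, because routing splits a Poisson variable into independent Poisson variables. We include them in $n=(n_1,\dots,n_N)$ and write $\omega$ for the routing of all photons.

The joint state of $Z$, $C$ and Eve's system $E$ is the same in this picture as in the actual protocol. We may also give Eve $n$, $\omega$ and all purifying systems, since this cannot increase her uncertainty. Her attack and the counting are then described by operators $V_n$ with $\sum_nV_n^\dagger V_n=1$. Given $n$, the routing $\omega$ is independent of the quantum systems.

\medskip\noindent
{\bf Finite-key security proof.}
Let $\Omega$ be the event $K\ge K_0$. A click at time $t$ requires $n_i\ge1$ for one of the two pulses $i$ of its slot, and $t-D\le i\le t$. Thus $\Omega$ implies the event $\Omega'$ that there are $K_0$ pulses in $\{D+1,\dots,N-D\}$ with $n_i\ge1$ and pairwise distances of at least $2D+1$.

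On $\Omega'$, let $i_1<\dots<i_{K_0}$ be the lexicographically first such choice. It depends on $n$ alone, and the windows $i_a+B$ are disjoint. Let $\{i_a,i_a+j_a\}$ be the slot taken by the first photon of pulse $i_a$. Given $x$ and $n$, the $j_a$ are independent and uniform. All these slots belong to $C$, so $Z$ contains the substring
\begin{equation}
Z'=(s_{i_a}\oplus s_{i_a+j_a})_{a=1}^{K_0}.
\end{equation}

Let $S_a=\{k\in B:x_{i_a+k}=1\}$, and define
\begin{align}
\Gamma(x)&=\prod_a g(S_a,j_a),\\
\Lambda&=IK_0+(NY/\ln2+s_{\rm x})/\theta .
\end{align}
For given $n$ and $\omega$, we call $x$ good if $\Gamma(x)\ge2^{-\Lambda}$, and bad otherwise.

We first show that $x$ is rarely bad. For a set $U$ of pulses, let $y_U$ be the constant of its shape, with $y_\emptyset=0$. The sets $U_a=i_a+S_a$ are disjoint, and $x$ equals 1 on each of them. Averaging over the $j_a$ and expanding the product, we obtain
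\begin{align}
\mathbb E[\Gamma^{-\theta}\,|\,x,n]&=\prod_aM(S_a)\le2^{\theta IK_0}\prod_a(1+y_{U_a})\nonumber\\
&\le2^{\theta IK_0}\sum_{\mathcal F}\prod_{U\in\mathcal F}\Big(y_U\prod_{t\in U}x_t\Big). \label{expand}
\end{align}
Here $\mathcal F$ runs over all families, including the empty one, of pairwise disjoint nonempty subsets of $\{1,\dots,N\}$ with diameter at most $2D$. The last expression does not involve $n$, so Eve's choice has dropped out. As in the disjointness lemma of Erd\H{o}s and Tetali \cite{erdos}, the expectation of each term factorizes. Each shape has at most $N$ translates, and so the expectation of the sum is at most
\begin{equation}
\sum_{\mathcal F}\prod_{U\in\mathcal F}y_Up^{|U|}\le\prod_U\big(1+y_Up^{|U|}\big)\le e^{NY}.
\end{equation}
Markov's inequality now gives
\begin{equation}
\Pr(\Omega',\ x\text{ bad})\le2^{-\theta\Lambda+\theta IK_0}e^{NY}=2^{-s_{\rm x}}. \label{tail}
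\end{equation}

Next we show that $Z'$ is hard to guess when $x$ is good. This is a form of the complementarity argument \cite{koashi}. Fix $n$ and $\omega$. The observable $(-1)^{s_{i_a}\oplus s_{i_a+j_a}}$ flips $x_{i_a}$ and $x_{i_a+j_a}$. These $K_0$ flips divide the strings $x$ into orbits of size $2^{K_0}$. The $a$th flip changes only the $a$th factor of $\Gamma$, so by Eq.~(\ref{table}) the values of $\Gamma$ on an orbit sum to one. Each orbit therefore contains at most $2^\Lambda$ good strings.

Within an orbit, the projector $\Pi_z$ for the outcome $Z'=z$ has rank one, and its eigenvector has entries $\pm2^{-K_0/2}$. If $\Pi_{\rm g}$ projects onto the good strings, it follows that
\begin{equation}
\Pi_{\rm g}\Pi_z\Pi_{\rm g}\le2^{\Lambda-K_0}\Pi_{\rm g}.
\end{equation}
For $|\phi\rangle=\Pi_{\rm g}V_n|\Psi\rangle$ and any measurement $\{F_z\}$ by Eve, we then have
\begin{equation}
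\sum_z\langle\phi|\Pi_z\otimes F_z|\phi\rangle\le2^{\Lambda-K_0}\langle\phi|\phi\rangle. \label{guess}
\end{equation}
A correct guess of $Z$ gives a correct guess of $Z'$, so the same bound applies to $Z$.

Now consider the subnormalized vector
\begin{equation}
|\Phi\rangle=\sum_{(n,\omega)\in\Omega}\sqrt{\Pr(\omega|n)}\;V_n|\Psi\rangle\otimes|n,\omega\rangle ,
\end{equation}
and let $|\tilde\Phi\rangle$ be the same vector with $\Pi_{\rm g}$ applied to each term. By Eq.~(\ref{tail}), their generalized fidelity satisfies
\begin{equation}
\langle\Phi|\tilde\Phi\rangle+\sqrt{(1-\|\Phi\|^2)(1-\|\tilde\Phi\|^2)}\ge1-2^{-s_{\rm x}}.
\end{equation}
Their purified distance is thus at most $\delta:=2^{(1-s_{\rm x})/2}$, and measurements do not increase it. By Eq.~(\ref{guess}), Eve guesses $Z$ in $|\tilde\Phi\rangle$ with probability at most $2^{\Lambda-K_0}$. Hence the actual state, restricted to $\Omega$, has smooth min-entropy
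\begin{equation}
H_{\min}^{\delta}(Z|E,C)\ge K_0-\Lambda . \label{hmin}
\end{equation}

We finish with two standard facts about subnormalized states \cite{tl}. Disclosing a classical message with at most $2^b$ values lowers $H_{\min}^\delta$ by at most $b$. Universal$_2$ hashing to $G$ bits, applied to a string with $H_{\min}^\delta\ge k$, gives a state within half trace distance $2\delta+\frac12 2^{(G-k)/2}$ of an ideal key. (If $\Pr(\Omega)\le\delta^2$, this distance bound is trivial.) For hashing, $Z$ is padded with zeros to $DN$ bits.

Equations (\ref{key}) and (\ref{hmin}) then give the last two terms of Eq.~(\ref{eps}). The decision to accept is part of the message, so the accepted runs contribute no more than this total. The probability that unequal strings pass the verification is at most $2^{-s_{\rm z}}$, which gives the first term.

\medskip\noindent
{\bf Optimality of the privacy amplification.}
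We first show that $J_m(\gamma)$ is attained. Put
\begin{equation}
c_g(S)=-\frac1{2D}\sum_{j\ne0}\log_2g(S,j).
\end{equation}
Minimizing over each pair $\{S,S^j\}$ separately shows that $\mathcal L(P)=\inf_g\sum_SP(S)c_g(S)$. Introduce a multiplier $\lambda_\sigma\ge0$ for each shape of size $m$. Write $\lambda_S$ for the multiplier of the shape of $S$, with $\lambda_S=0$ if $|S|<m$. The function $\sum_SP(S)[c_g(S)-\lambda_S]+\sum_\sigma\lambda_\sigma/\gamma$ is linear in $P$, which ranges over a simplex, and it is convex and continuous in $(g,\lambda)$. The minimax theorem \cite{sion} gives
\begin{equation}
J_m(\gamma)=\inf_{g,\lambda}\Big\{\max_{|S|\le m}[c_g(S)-\lambda_S]+\sum_\sigma\frac{\lambda_\sigma}{\gamma}\Big\}. \label{dual}
\end{equation}
For $\zeta>0$, choose $(g,\lambda)$ within $\zeta$ of the infimum, and let $I$ be the inner maximum plus $\zeta$. As $\theta\to0$,
\begin{equation}
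\frac{2^{-\theta I}M(S)-1}{\theta\ln2}\to c_g(S)-I,
\end{equation}
and the limit is at most $\lambda_S-\zeta$ for $|S|\le m$. For a small fixed $\theta$, we therefore have $M(\emptyset)\le2^{\theta I}$, $y_\sigma=0$ for $|\sigma|<m$, and $y_\sigma\le\lambda_\sigma\theta\ln2$ for $|\sigma|=m$. The larger shapes add $O(\mu^{m+1})$ to $Y$. As $N\to\infty$, Eq.~(\ref{key}) allows $(G+b)/K_0\ge1-J_m(\gamma)-2\zeta-O(\mu)$, and $\zeta$ is arbitrary.

For the converse we ascribe all losses and dark counts to Eve, as the proof above does. She divides the train into blocks of $W$ pulses and treats them independently. The state of a block is
\begin{equation}
\sum_U\sqrt{\pi(U)}\,(-1)^{\sum_{t\in U}s_t}|U\rangle,
\end{equation}
where $\pi(U)=p^{|U|}(1-p)^{W-|U|}$. The normalized state $|U\rangle$ has odd photon number in the pulses of $U$ and even photon number in the others. Given a distribution $P$, Eve performs a measurement with the operators
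\begin{equation}
A_i=\sum_S\sqrt{\frac{aP(S)}{\pi(i+S)}}\;|S\rangle\langle i+S|, \label{attack}
\end{equation}
for $2D<i\le W-2D$, and one failure outcome. On outcome $i$, which has probability $a$ for every $s$, she sends a single photon in pulse $i$. On failure she sends nothing. Clicks from different blocks are more than $3D$ apart, so they all count in $K$.

Let $P$ attain $J_m(\gamma')$ for some $\gamma'>\gamma$, and take $a\le\gamma'p^m(1-p)^W$. The operator $\sum_iA_i^\dagger A_i$ is diagonal in the basis $|U\rangle$. Its entries are at most 1 for $|U|=m$ by Eq.~(\ref{constraints}), zero for $|U|>m$, and $O(p)$ for $|U|<m$ at fixed $W$. The measurement is therefore valid for small $\mu$. The click rate per pulse is $a(1-4D/W)$. For large fixed $W$ and small $\mu$, Eve can set it just above $\gamma\mu^m$, so that $K\ge K_0$ with probability tending to one.

After outcome $i$, Eve holds $\sum_S\sqrt{P(S)}(-1)^{\sum_{k\in S}s_{i+k}}|S\rangle$. Suppose that Bob announces the slot $\{i,i+j\}$, and average over $s$ at fixed $z=s_i\oplus s_{i+j}$. Her state becomes a direct sum, over the pairs $\{S,S^j\}$, of the unnormalized pure states
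\begin{equation}
\sqrt{P(S)}\,|S\rangle+(-1)^z\sqrt{P(S^j)}\,|S^j\rangle .
\end{equation}
Her Holevo information on $z$ is the inner sum in Eq.~(\ref{leak}). Since $j$ is uniform, the conditional entropy per click is $1-\mathcal L(P)$, and it adds over the blocks. Finally, $\mathcal L$ is concave, so $J_m$ is concave in $1/\gamma$ and hence continuous. Letting $\gamma'\to\gamma$ proves the converse.

\medskip\noindent
{\bf Loss scaling and error tolerance.}
Let $d=2D$, and maximize $\mathcal L$ under the sole constraint $|S|\le n$. Flips preserve the parity of $|S|$, so a maximizer can be chosen with one parity. By concavity, it can also be chosen invariant under permutations of the $d$ partners. It is then specified by the distribution $P_u$ of $u=|S\setminus\{0\}|$, and Eq.~(\ref{leak}) reduces to Eq.~(\ref{yin}). It follows that $J_m(\gamma)=I_m(d)$ for $\gamma\le1$ and, by continuity of $\mathcal L$, that $J_m(\gamma)\to I_{m-1}(d)$ as $\gamma\to\infty$.

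On the honest channel, both $K/N$ and $|C|/N$ tend to $\mu\eta[1+O(\mu\eta)]$. Assume Eq.~(\ref{window}), fix $\gamma$ with $J_m(\gamma)<1-fh(e_{\rm bit})$, and set $\mu=(\eta/\gamma)^{1/(m-1)}$. Then $\mu\eta=\gamma\mu^m$, and a constant fraction of the detections becomes key. The rate is of order $\eta^{m/(m-1)}$.

For the upper bound, use Eq.~(\ref{attack}) with $W=4D+1$, $a\le p^m(1-p)^W$ and a distribution that attains $I_m(d)$. This measurement is valid for every $\mu\le1$, and it supplies up to $c\mu^m$ clicks per pulse, with a constant $c>0$ that depends only on $D$. If $c\mu^m>\mu\eta$, Eve can produce all the clicks and no key remains. Otherwise the rate is at most $\mu\eta\le\eta(\eta/c)^{1/(m-1)}$.

Numerical values follow from symmetric tables. Let $g(S,j)=q_v$ if $j\in S$ and $1-q_v$ otherwise, where $v=|S\setminus\{0,j\}|$. Then
\begin{equation}
c_g(S)=-\frac ud\log_2q_{u-1}-\frac{d-u}{d}\log_2(1-q_u), \label{cost}
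\end{equation}
and $I_n(d)$ is the infimum over $q$ of the largest of these values for $u\le n$. For $d=8$, the choice $(q_0,\dots,q_4)=(0.44,0.42,0.39,0.32,0)$ shows that $I_4(8)<0.86$. The choice $P_u\propto\binom8u$ for $u\le5$ shows that $I_5(8)\ge198/219>0.90$. Since $1-1.1h(0.015)=0.8764$, we obtain $m=5$.

For $n=1$, equating the two values of Eq.~(\ref{cost}) at $q_1=0$ gives $I_1(d)=-\log_2\xi$, where $\xi>0$ solves $\xi^d+\xi=1$. Thus $I_1(2)=0.6942$, $I_1(4)=0.4650$ and $I_1(8)=0.3011$. The condition $1.1h(e_{\rm bit})<1-I_1(d)$ gives the error thresholds in the main text. The case $d=4$ applies to the five-pulse protocol, where at high loss Eve can produce all detections by the same attack on a packet, with $|S|=1$.

\medskip\noindent
{\bf Performance estimation.}
For Eq.~(\ref{explicit}) we take $D=4$, $\theta=1/16$ and $I=3/4$, so that $2^{\theta I}>1.03302$. We use a symmetric table that also depends on the parity of $|S|$, which is allowed because flips preserve it:
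\begin{align}
|S|\text{ odd}:&\quad q=(0.40,0.36,0.29,0.06),\nonumber\\
|S|\text{ even}:&\quad q=(0.40,0.36,0.29,0.29,0.06).
\end{align}
All further entries are $1/2$. Then
\begin{equation}
M(S)=\frac u8\,q_{u-1}^{-1/16}+\frac{8-u}8\,(1-q_u)^{-1/16},
\end{equation}
where $u$ is $|S|-1$ or $|S|$. Table \ref{bounds} lists the resulting bounds. They give
\begin{equation}
Y\le0.5824p^4+5.81p^5+5.656p^6+0.407p^7,
\end{equation}
and hence $16Y/\ln2\le13.5\mu^4+140\mu^5$ for $\mu\le0.04$. The choices $s_{\rm x}=107$, $s_{\rm h}=102$ and $s_{\rm z}=51$ give $\epsilon=2^{-50}$ and the constant $16s_{\rm x}+s_{\rm h}=1814$.

\begin{table}[t]
\caption{Upper bounds used in Eq.~(\ref{explicit}).}
\label{bounds}
\begin{tabular}{c|c|c|c}
\hline
$|S|$ & $M(S)$ & $y_\sigma$ & Number of shapes\\
\hline
0 to 3 & 1.03272 & 0 & --\\
4 & 1.04369 & 0.0104 & 56\\
5 & 1.11827 & 0.083 & 70\\
6 & 1.13677 & 0.101 & 56\\
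7, 8, 9 & 1.04428 & 0.011 & 28, 8, 1\\
\hline
\end{tabular}
\end{table}

Table \ref{results} uses the parameters of Ref.~\cite{takesue}. The system loss is 12.7 dB, which is included in $\eta$, and the baseline error is $e_{\rm sys}=1.5\%$. The dark count probability is $d_{\rm c}=4\times10^{-10}$ per port and slot (2 cps in 200 ps), and 260 s at 2 GHz gives $N=5.2\times10^{11}$. Applied to all slots, the linear channel model of that work gives the detection rate per pulse and the error rate as
\begin{equation}
Q=\mu\eta+8d_{\rm c},\qquad e_{\rm bit}=(\mu\eta e_{\rm sys}+4d_{\rm c})/Q .
\end{equation}
We set $b=1.1NQh(e_{\rm bit})+52$ and $K_0=0.98NQ$. The mean of $K$ is about $NQ/(1+12Q)$, which exceeds $K_0$ by more than seven standard deviations in every row.

\section*{Supplementary Information}

\subsection*{S1: Upper bound for the five-pulse protocol}

We bound the asymptotic rate of any monitoring-free analysis of the protocol of Ref.~\cite{takesue}. We take $e_{\rm bit}=1.5\%$, $f=1.1$, $\mu\le1$, $\eta\le10^{-3}$ and no dark counts. The attack acts separately on each total photon number, so it also applies to phase-randomized packets.

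A photon sent in pulse $i$ of a packet gives a sifted bit with probability $1/2$, and its partner is uniform among the other four pulses. To reproduce the detection count, Eve must send a photon with probability at most $5\mu\eta$ per packet. She uses the analogue of Eq.~(\ref{attack}) on the $\nu$-photon component, with $i$ uniform over the five pulses. The pattern has the parity of $\nu$, and its distribution is symmetric in the partners, with
\begin{equation}
(P_u)=\tfrac16(1,3,2)\ \ (\nu=2),\qquad \tfrac18(1,3,3,1)\ \ (\nu=3).
\end{equation}
By the sum in Eq.~(\ref{yin}) with $d=4$, her information per bit is at least $0.7697$ for $\nu=2$ and at least $0.9289$ for $\nu=3$.

For $\nu=2$, after averaging over $i$, each pattern of size 2 has weight $1/12$ and the empty pattern has weight $1/6$. The source emits two photons with these patterns with probabilities $e^{-5\mu}\mu^2$ and $\frac52e^{-5\mu}\mu^2$. The measurement is therefore valid for any total success probability $a_2\le12e^{-5\mu}\mu^2$.

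For $\nu=3$, each pattern of size 3 has weight $1/20$ and each pattern of size 1 has weight $1/10$. The source probabilities are $e^{-5\mu}\mu^3$ and $\frac{13}6e^{-5\mu}\mu^3$, which allows $a_3\le20e^{-5\mu}\mu^3$.

Let $R$ be the key rate per pulse, and note that $1-fh(e_{\rm bit})<0.8765$. If $\mu<\eta/2$, then $R\le0.8765\,\mu\eta/2<0.007\,\eta^{3/2}$ without any attack. If $0.02\le\mu\le1$, then $4\mu^2e^{-5\mu}>10^{-3}$. In this case the three-photon attack supplies all detections, and no key remains.

If $\eta/2\le\mu\le0.02$, Eve uses the three-photon attack as often as she can. She supplies the rest with the two-photon attack, which is possible because $12e^{-5\mu}\mu^2\ge5\mu\eta$. Either no key remains, or $a_3=20e^{-5\mu}\mu^3$ and
\begin{align}
R&\le\tfrac1{10}\big[5\mu\eta\,(0.8765-0.7697)-a_3(0.9289-0.7697)\big]\nonumber\\
&\le0.0534\,\mu\eta-0.288\,\mu^3 .
\end{align}
The maximum of the last expression over $\mu$ is below $0.009\,\eta^{3/2}$, which proves the bound.

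\end{document}
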